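\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}

\begin{document}

\title[Phase transitions in long-range first-passage percolation]
{A short proof of the phase transitions in long-range first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

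\begin{abstract}
Join every two points $x,y\in\dZ^d$ by an edge whose passage time is exponential
with rate $\norm{x-y}^{-\alpha+o(1)}$. Chatterjee and Dey showed that the set
reached from the origin grows (i) instantaneously for $\alpha<d$, (ii) at a
stretched exponential rate for $d<\alpha<2d$, (iii) as a superlinear power for
$2d<\alpha<2d+1$, and (iv) linearly for $\alpha>2d+1$. We give a short,
self-contained proof of these results and of their results at $\alpha=d$ and
$\alpha=2d$, with the same slowly varying corrections. The main simplification is
that one union bound over the fast edges of a path replaces renormalization and
covers regimes (iii) and (iv) together. It also determines the passage time in
regime (iii) up to constant factors.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:int}

Suppose that an infection starts at the origin of $\dZ^d$, and that an infected
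site infects any other site at a rate decaying like the power $-\alpha$ of their
distance. The infection times form a first-passage metric on the complete graph
over $\dZ^d$. Chatterjee and Dey~\cite{CD16} proved that the growth of its balls
changes character at $\alpha=d$, $\alpha=2d$ and $\alpha=2d+1$.

This paper gives a simpler proof of all six of their growth theorems. Apart from
textbook probability, the only result we quote is Kingman's subadditive ergodic
theorem. The arguments borrow from long-range percolation and from
first-passage percolation, and we begin by saying what comes from each.

\subsection{Long-range percolation}

In long-range percolation the edge $\{x,y\}$ is present with probability about
$\norm{x-y}^{-\alpha}$, and distance is graph distance. For $d<\alpha<2d$,
Biskup~\cite{B04} found the polylogarithmic order of this distance. His short
paths are built by placing one long edge and then filling the two remaining gaps
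in the same way. Biskup and Lin~\cite{BL19} expressed this construction as a
subadditive inequality for a restricted distance. Trapman~\cite{T10} bounded
the growth of balls from above by cutting a path at a long edge; see
also~\cite{B11,LLPS24}. Sections~\ref{sec:msa} and~\ref{sec:sb} rest on these
ideas. For $\alpha>2d$, Berger~\cite{Be04} proved a linear lower bound on the
distance by renormalization over infinitely many scales. His scheme also
underlies the linear and polynomial lower bounds in~\cite{KLLS23,Lu24}.

\subsection{First-passage percolation}

For the nearest-neighbor model~\cite{HW65}, the shape theorem follows from
subadditivity~\cite{K68} by the argument of Cox and Durrett~\cite{CD81}, which we
repeat in Section~\ref{sec:lg}. On a finite complete graph, Janson~\cite{J99}
analyzed the flooding time through the number of infected vertices, and we use
that computation in Section~\ref{sec:inst}.

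The closest precedent for our main step is the work of Gou\'er\'e and
Marchand~\cite{GM08}. They proved linear growth for a continuum model by
comparing it with greedy paths, a relative of the greedy lattice animals
of~\cite{CGGK93,Ma02}. From this literature we take the idea of sorting rewards
by size and bounding, for each size, the number that a path of given length can
collect. We need none of its theorems.

\subsection{Earlier work on long-range first-passage percolation}

The model goes back to Mollison~\cite{M72} in one dimension. In~\cite{CD16},
linear growth for $\alpha>2d+1$ is obtained by a renormalization with several
overlapping families of boxes and a case analysis of path segments. That
argument is started from a pointwise bound on the passage times. The superlinear
exponent is then deduced from linear growth by a further induction.

Van der Hofstad and Lodewijks~\cite{HL23} studied $\alpha<d$ on the torus. More
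recently, Chatterjee and Dey~\cite{CD26} treated the linear regime in $d=1$ by
regeneration. Chatterjee, Dey and Kim~\cite{CDK26} proved upper bounds on
passage times in a random vertex environment, leaving the lower bounds in the
regimes of diverging passage time to a companion paper. In general dimension,
the earlier proofs of the linear lower bound known to us use renormalization.

\subsection{The model}

Let $d\ge1$ and let $\norm{\cdot}$ be the $\ell_1$-norm. An edge is a pair
$e=\{x,y\}$ of distinct points of $\dZ^d$, and its length is
$\norm{e}=\norm{x-y}$. Fix a non-increasing function
$r:[1,\infty)\to(0,\infty)$ of the form
\begin{equation}\label{eq:r}
 r(s)=s^{-\alpha}L(s),\qquad \alpha\ge0,\quad L(1)=1,
\end{equation}
where $L$ is slowly varying: $L(us)/L(s)\to1$ as $s\to\infty$ for each $u>0$.
The edges carry independent exponential passage times $W_e$ with rates
$r(\norm{e})$. Paths are finite and self-avoiding. We put
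\[
 W_\pi:=\sum_{e\in\pi}W_e,\qquad
 T(x,y):=\inf\{W_\pi:\pi\text{ is a path from $x$ to $y$}\}.
\]
The ball $\cB_t:=\{x\in\dZ^d:T(0,x)\le t\}$ has cardinality $|\cB_t|$ and
$\ell_1$-diameter $D_t$. We write \emph{w.h.p.} for ``with probability tending to
one'', as $\norm{x}\to\infty$ or $t\to\infty$ according to context.

\subsection{Main results}

The following theorems are those of~\cite{CD16}, except for the additional
estimate~\eqref{eq:tight}. The first one separates infinite from finite balls.

\begin{thm}[Instantaneous percolation]\label{thm:ip}
Let $A:=\int_1^\infty s^{d-1}r(s)\,ds$.
\begin{enumerate}[\upshape(i)]
\item If $A=\infty$, then $|\cB_t|=\infty$ a.s.\ for every $t>0$. If
$\alpha<d$, then $\cB_t=\dZ^d$ a.s.\ for every $t>0$.
\item If $A<\infty$, then $\E|\cB_t|\le e^{ct}$ for all $t\ge0$, where $c$
depends only on $A$ and $d$.
\end{enumerate}
\end{thm}

\begin{thm}[Exponential growth]\label{thm:expg}
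Let $\alpha=d$ and suppose that
\begin{equation}\label{eq:expg}
 \int_1^\infty\frac{L(s)}{s}\,ds<\infty,\qquad
 \int_2^\infty\frac{-\log L(s)}{s(\log s)^2}\,ds<\infty .
\end{equation}
There are constants $0<c<C<\infty$ such that
$c\log\norm{x}\le T(0,x)\le C\log\norm{x}$ w.h.p., and a constant $a>0$ such
that $\E|\cB_t|\ge e^{at}$ for all $t\ge0$.
\end{thm}

\begin{thm}[Stretched exponential growth]\label{thm:seg}
Let $d<\alpha<2d$ and $\Delta:=1/\log_2(2d/\alpha)$. Then, in probability,
\[
 \frac{\log T(0,x)}{\log\log\norm{x}}\to\Delta
 \qquad\text{and}\qquad
 \frac{\log\log D_t}{\log t}\to\frac1\Delta .
\]
\end{thm}

\begin{thm}[The case $\alpha=2d$]\label{thm:crit}
Let $r(s)=s^{-2d}$. There are constants $0<c<C<\infty$, depending only on $d$,
such that w.h.p.
\[
 c\le\frac{\log T(0,x)}{\sqrt{\log\norm{x}}}\le C
 \qquad\text{and}\qquad
 C^{-2}\le\frac{\log D_t}{(\log t)^2}\le c^{-2}.
\]
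\end{thm}

\begin{thm}[Superlinear growth]\label{thm:slg}
Let $2d<\alpha<2d+1$ and $\Gamma:=\alpha-2d$. Then, in probability,
\[
 \frac{\log T(0,x)}{\log\norm{x}}\to\Gamma
 \qquad\text{and}\qquad
 \frac{\log D_t}{\log t}\to\frac1\Gamma .
\]
Moreover, with $F(s):=s^{\Gamma}/L(s)$, there is a constant $C$ such that for
$\norm{x}\ge2$ and $0<\eps<1$,
\begin{equation}\label{eq:tight}
 \pr\bigl(\eps F(\norm{x})\le T(0,x)\le\eps^{-1}F(\norm{x})\bigr)\ge1-C\eps .
\end{equation}
\end{thm}

\begin{thm}[Linear growth]\label{thm:lg}
Let $\alpha>2d+1$. There is a norm $\nu$ on $\dR^d$ such that
$T(0,nx)/n\to\nu(x)$ a.s.\ for every $x\in\dZ^d$. For every $\eps\in(0,1)$,
almost surely for all large $t$,
\[
 \{x\in\dZ^d:\nu(x)\le(1-\eps)t\}\subseteq\cB_t\subseteq
 \{x\in\dZ^d:\nu(x)\le(1+\eps)t\}.
\]
\end{thm}

\subsection{Heuristics behind the thresholds}

This subsection is only a guide to the proofs; take $L\equiv1$. The total rate
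from one site to a cube of side $n$ around it is at least of order
$n^{d-\alpha}$, which explains the threshold $d$. The cheapest edge between two
cubes of side $k$ at distance $n$ costs about $n^\alpha k^{-2d}$. It can have
bounded cost with $k$ a smaller power of $n$ exactly when $\alpha<2d$.

For the last threshold, note that a path moving at speed $2v$ must cover half of
its length by edges with $W_e\le\norm{e}/v$. The sites having such an edge of
length about $2^k$ have density $p_k\approx2^{k(d+1-\alpha)}/v$, so they lie
about $p_k^{-1/d}$ apart. These edges can therefore make up at most a fraction
\[
 2^kp_k^{1/d}\approx\bigl(2^{k(2d+1-\alpha)}/v\bigr)^{1/d}
\]
of a path. If $\alpha>2d+1$, these fractions are summable in $k$, and $v$ must be
bounded. If $2d<\alpha<2d+1$, the largest scale $2^k\approx n$ dominates, and $v$
is at most of order $n^{2d+1-\alpha}$. Proposition~\ref{prop:fast} turns this into a
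proof in which each scale is treated separately.

\subsection{Discussion and open problems}

Besides removing the renormalization and the induction for the superlinear
exponent, we shorten the other parts of~\cite{CD16} in three ways. The second
moment argument for $\alpha<d$ becomes a flooding estimate. All the recursive
path constructions become one inequality for dyadic cubes. The self-bounding
inequality for $\E|\cB_t|$ is derived directly, without convolution estimates or
a pointwise bound on $T(0,x)$.

A variant of Proposition~\ref{prop:fast} proves the sufficient condition for linear
growth that was conjectured in~\cite{CD16}; see Remark~\ref{rem:crit}. We do not
determine the order of $T(0,x)$ for $r(s)=s^{-2d-1}$, nor whether
$T(0,nx)/F(n)$ converges in law in the superlinear regime.

\subsection{Organization of the paper}

Section~\ref{sec:est} contains notation and a first moment estimate, and
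Section~\ref{sec:inst} proves Theorem~\ref{thm:ip}. Section~\ref{sec:msa} bounds
passage times from above, and Section~\ref{sec:sb} bounds them from below for
$d<\alpha\le2d$. Theorems~\ref{thm:expg}--\ref{thm:crit} follow in
Section~\ref{sec:seg}. Sections~\ref{sec:slg} and~\ref{sec:lg} prove
Theorems~\ref{thm:slg} and~\ref{thm:lg}; they do not use Sections~\ref{sec:sb}
and~\ref{sec:seg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and Estimates}\label{sec:est}

Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on
$d$, $r$ and any exponents that have been fixed. For $V\subseteq\dZ^d$, let $T_V$
be the passage time over paths inside $V$, which is infinite if an endpoint lies
outside $V$. Define
\[
 g(t):=\E|\cB_t|,\qquad R_t:=\sup_{x\in\cB_t}\norm{x},\qquad
 \lambda(\ell):=\sum_{\norm{y}\ge\ell}r(\norm{y}),\qquad \lambda:=\lambda(1)\ge2 .
\]
Then $R_t\le D_t\le2R_t$, and for all $x$ and $t>0$,
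\begin{equation}\label{eq:inv}
 \pr(T(0,x)\le t)\le\pr(R_t\ge\norm{x}),\qquad
 \pr(R_t<\norm{x})\le\pr(T(0,x)>t)\le\frac{\E T(0,x)}{t}.
\end{equation}
So it will usually be enough to bound $\E T(0,x)$ and $R_t$ from above.

The number of lattice points of norm $m\ge1$ is of order $m^{d-1}$. Since $r$ is
monotone and $r(1)=1$, this gives $cA\le\lambda\le C(1+A)$ with constants depending
only on $d$. By~\eqref{eq:r} we have $r(2s)/r(s)\to2^{-\alpha}$. Together with
monotonicity, this implies
\begin{equation}\label{eq:rv}
 r(s)=s^{-\alpha+o(1)},\qquad r(s)\le Cr(2s)\quad(s\ge1).
\end{equation}
A nearest-neighbor edge has $\E W_e=1$ and $\E e^{W_e/2}=2$. Following a shortest
lattice path, we obtain for any cube $Q$ and $x,y\in Q$,
\begin{equation}\label{eq:nn}
 \E T_Q(x,y)\le\norm{x-y},\qquad \E e^{T_Q(x,y)/2}\le2^{\norm{x-y}} .
\end{equation}

\begin{lem}\label{lem:path}
A path $\pi$ with $k$ edges satisfies
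$\pr(W_\pi\le t)\le\frac{t^k}{k!}\prod_{e\in\pi}r(\norm{e})$. Hence the expected
number of $k$-edge paths from $0$ with $W_\pi\le t$ is at most $(\lambda t)^k/k!$.
\end{lem}

\begin{proof}
The joint density of $(W_e)_{e\in\pi}$ is at most $\prod_{e\in\pi}r(\norm{e})$, and
the simplex $\{w\in[0,\infty)^k:\sum w_i\le t\}$ has volume $t^k/k!$. Summing over
the $k$ steps of $\pi$ gives the second claim.
\end{proof}

If $\lambda<\infty$, then a.s., for each $t$, only finitely many paths from $0$ have
passage time at most $t$. In particular the infimum defining $T(0,x)$ is attained.
A path attaining it is called a geodesic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Instantaneous Percolation Regime}\label{sec:inst}

\begin{proof}[Proof of Theorem~\ref{thm:ip}]
(i) If $A=\infty$, then $\lambda=\infty$, so
$\sum_{x\ne0}\pr(W_{\{0,x\}}\le t)=\infty$. By the second Borel--Cantelli lemma,
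$|\cB_t|=\infty$ a.s.

Now let $\alpha<d$ and fix $x$. Take a cube $Q$ with $N=n^d$ vertices containing
$0$ and $x$, and run the infection from $0$ inside $Q$. Every edge in $Q$ has rate at
least $r(dn)$. By lack of memory, when $k$ vertices are infected the next one is
infected at rate at least $k(N-k)r(dn)$. Therefore
\[
 \E T(0,x)\le\sum_{k=1}^{N-1}\frac1{k(N-k)r(dn)}
 \le\frac{2(1+\log N)}{Nr(dn)}=n^{\alpha-d+o(1)} .
\]
Letting $n\to\infty$ shows that $T(0,x)=0$ a.s., for each of the countably many $x$.

(ii) Summing Lemma~\ref{lem:path} over $k\ge0$ gives
\begin{equation}\label{eq:yule}
 g(t)\le e^{\lambda t},
\end{equation}
and $\lambda\le C(1+A)$ with $C$ depending only on $d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multi-scale Analysis}\label{sec:msa}

\begin{prop}\label{prop:up}
The following bounds hold for $\norm{x}\ge2$.
\begin{enumerate}[\upshape(a)]
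\item If $2d<\alpha<2d+1$, then $\E T(0,x)\le CF(\norm{x})$.
\item If $r(s)=s^{-2d}$, then $\E T(0,x)\le\exp\bigl(C\sqrt{\log\norm{x}}\bigr)$.
\item If $d<\alpha<2d$ and $\Delta'>\Delta$, then
$\E T(0,x)\le C(\log\norm{x})^{\Delta'}$.
\item If $\alpha=d$ and~\eqref{eq:expg} holds, then $\E e^{T(0,x)/2}\le\norm{x}^C$.
\end{enumerate}
\end{prop}

Let $Q_j:=\{0,\dots,2^j-1\}^d$ and
\[
 \mu_j:=\max_{x,y\in Q_j}\E T_{Q_j}(x,y),\qquad
 m_j:=\max_{x,y\in Q_j}\log_2\E e^{T_{Q_j}(x,y)/2}.
\]
These are finite by~\eqref{eq:nn}, and $\mu_0=m_0=0$. If
$\norm{x}<2^j\le2\norm{x}$, then $0$ and $x$ lie in a translate of $Q_j$. So it
suffices to bound $\mu_j$ or $m_j$ for this $j$. All four cases follow from one
inequality, a version of the binary construction in~\cite{B04,CD16,BL19}.

\begin{lem}\label{lem:rec}
Let $0\le a,b\le j$ and $\rho:=2^{d(a+b)}r(d2^j)$. Then
$\mu_j\le\mu_a+\mu_b+1/\rho$. If $\rho\ge1$, then also $m_j\le m_a+m_b+1$.
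\end{lem}

\begin{proof}
Given $x,y\in Q_j$, let $P\ni x$ and $P'\ni y$ be the dyadic subcubes of $Q_j$ of
sides $2^a$ and $2^b$. If they intersect, one contains the other. That cube
contains both $x$ and $y$, and the bounds are immediate. Otherwise let $\{u,v\}$,
with $u\in P$ and $v\in P'$, be the cheapest edge between them. Its passage time $X$ is
exponential with rate at least $\rho$, and
\[
 T_{Q_j}(x,y)\le T_P(x,u)+X+T_{P'}(v,y).
\]
Condition on the edges between $P$ and $P'$. This fixes $u$, $v$ and $X$, while
the edges inside $P$ and inside $P'$ remain independent with their original laws. The
claims follow, since $\E X\le1/\rho$, and $\E e^{X/2}\le2$ when $\rho\ge1$.
\end{proof}

\subsection{Case 1: \texorpdfstring{$2d<\alpha<2d+1$}{superlinear}}
Put $f_j:=F(2^j)=2^{-2dj}/r(2^j)$. Since $f_{j+1}/f_j\to2^\Gamma>1$, we can fix
$h$ such that $f_j\ge4f_{j-h}$ for all large $j$. With $a=b=j-h$ we have
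$1/\rho\le Cf_j$ by~\eqref{eq:rv}. Hence, for large $j$,
\[
 \frac{\mu_j}{f_j}\le\frac12\cdot\frac{\mu_{j-h}}{f_{j-h}}+C .
\]
So $\mu_j\le Cf_j$. Since $f_j\le CF(\norm{x})$ for $\norm{x}<2^j\le2\norm{x}$,
this proves (a).\qed

\subsection{Case 2: \texorpdfstring{$\alpha=2d$}{alpha=2d}}
For all $i\ge0$ and $h\ge1$, Lemma~\ref{lem:rec} gives
$\mu_i\le2\mu_{\max(i-h,0)}+(d2^h)^{2d}$. Take $h=\lceil\sqrt j\,\rceil$ and apply
this $h$ times, starting from $i=j$. We get $\mu_j\le2^h(d2^h)^{2d}$, which
proves (b).\qed

\subsection{Case 3: \texorpdfstring{$d<\alpha<2d$}{stretched exponential}}
Put $\sigma:=2^{-1/\Delta'}\in(\alpha/2d,1)$ and $a=b=\lfloor\sigma j\rfloor$. Then
$\rho=2^{(2d\sigma-\alpha+o(1))j}\ge1$ for large $j$, so
$\mu_j+1\le2(\mu_{\lfloor\sigma j\rfloor}+1)$. As $2\sigma^{\Delta'}=1$, induction gives
$\mu_j+1\le Cj^{\Delta'}$ for $j\ge1$, which proves (c).\qed

\subsection{Case 4: \texorpdfstring{$\alpha=d$}{alpha=d}}\label{sub:d}
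First, $L$ is bounded, because $s^dr(s)\le C\int_{s/2}^su^{d-1}r(u)\,du\le CA$ for
$s\ge2$. Let $\psi_j$ be the least nonnegative integer with
$2^{d(j+\psi_j)}r(d2^j)\ge1$. By~\eqref{eq:rv}, $\psi_j=o(j)$. For every
$s\in[d2^j,d2^{j+1}]$ we have $r(d2^j)\ge r(s)\ge(2d)^{-d}2^{-dj}L(s)$, and so
$\psi_j\le C(1+\log^+(1/L(s)))$. Integrating against $ds/(s(\log s)^2)$ and
using~\eqref{eq:expg} and the boundedness of $L$, we find
\begin{equation}\label{eq:psi}
 \sum_{j\ge1}\psi_j/j^2<\infty .
\end{equation}

Put $M_j:=m_j+1$ and $Z_j:=\sum_{i<j}M_i$, and let $j$ be so large that
$1+\psi_j\le j/2$. Lemma~\ref{lem:rec} gives $M_j\le M_a+M_{j+\psi_j-a}$ whenever
$\psi_j<a<j$. This is a near-subadditivity in the spirit of~\cite{dBE52}. Both
indices run over the same range, so averaging over $a$ yields
\[
 M_j\le\frac{2Z_j}{j-1-\psi_j}\le\Bigl(\frac2j+\frac{4(1+\psi_j)}{j^2}\Bigr)Z_j .
\]
Since $Z_{j+1}=Z_j+M_j\le Z_j\exp(M_j/Z_j)$, it follows from~\eqref{eq:psi} that
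$Z_j\le Cj^2$. Then $M_j\le4Z_j/j\le Cj$, which proves (d).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Self-bounding Inequality for the Expected Volume}\label{sec:sb}

\begin{prop}\label{prop:vol}
Suppose that $r(s)\le Cs^{-\beta}$ for some $\beta\in(d,2d]$, and put
$\gamma:=\log_2(2d/\beta)$. There is a constant $C'$ such that
$\log R_t<C't^\gamma(\log t)^2$ w.h.p.
\end{prop}

The proof uses the following inequality, which comes from cutting a geodesic at a
long edge, as in~\cite{T10,CD16}.

\begin{lem}\label{lem:cut}
If $\lambda<\infty$, then for all $t\ge0$ and $\ell\ge1$,
\[
 \E\bigl|\{x\in\cB_t:\norm{x}>4\lambda t\ell\}\bigr|
 \le e^{-t}+\lambda(\ell)\int_0^tg(s)g(t-s)\,ds .
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:vol}]
Put $\theta:=d/\beta\in[1/2,1)$ and $G(t):=\sup_{0\le s\le t}g(s)g(t-s)\ge1$. Fix
$\tau\ge2$. Since $\lambda(\ell)\le C\ell^{d-\beta}$, Lemma~\ref{lem:cut} gives
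$g(t)\le C(\tau\ell)^d+C\tau\ell^{d-\beta}G(t)$ for $t\le\tau$. Choosing
$\ell=G(t)^{1/\beta}$, we get
\[
 \log g(t)\le C_0\log\tau+\theta\log G(t)\qquad(0\le t\le\tau),
\]
with $C_0$ independent of $\tau$. We iterate this as in~\cite[Section~5]{CD16}.
A bound $\log g(t)\le p+qt$ on $[0,\tau]$ gives $\log G(t)\le2p+qt$. It therefore
implies the same bound with $(C_0\log\tau+2\theta p,\ \theta q)$ in place of $(p,q)$.
Starting from $(0,\lambda)$, which is~\eqref{eq:yule}, we obtain for every $n$
\[
 \log g(\tau)\le C_0\log\tau\sum_{i=0}^{n-1}(2\theta)^i+\theta^n\lambda\tau .
\]
For $n=\lceil\log_2\tau\rceil$ we have $\theta^n\tau\le(2\theta)^n\le2\tau^\gamma$,
so $\log g(\tau)\le C\tau^\gamma(\log\tau)^2$.

Finally, apply Lemma~\ref{lem:cut} with $t\ge2$ and $\ell=(tg(t))^{2/(\beta-d)}$.
As $g$ is non-decreasing,
\[
 \pr(R_t>4\lambda t\ell)\le e^{-t}+C\ell^{d-\beta}tg(t)^2=e^{-t}+C/t\to0,
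\]
and $\log(4\lambda t\ell)\le Ct^\gamma(\log t)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
If $\norm{x}>4\lambda t\ell$, a geodesic from $0$ to $x$ has more than $4\lambda t$
edges or contains an edge of length at least $\ell$. By Lemma~\ref{lem:path}, the
first alternative contributes at most
\[
 \sum_{k\ge0}e^{k-4\lambda t}\frac{(\lambda t)^k}{k!}=e^{(e-4)\lambda t}\le e^{-t}
\]
to the expectation. For the second, let $H$ be the event that $T(0,x)\le t$ and
some geodesic from $0$ to $x$ steps from $u$ to $v$. It suffices to show
\begin{equation}\label{eq:bk}
 \pr(H)\le r(\norm{u-v})\int_0^t\pr(T(0,u)\le s)\pr(T(v,x)\le t-s)\,ds,
\end{equation}
and then to sum over $x$, over $v$ with $\norm{u-v}\ge\ell$, and over $u$.

Let $T'\ge T$ be the passage time with the edge $f=\{u,v\}$ removed. Put
$X:=T'(0,u)$ and $U:=\{z:T'(0,z)\le X\}$, a finite set containing $u$. On $H$ we have
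$X=T(0,u)$, and every vertex $z$ of the geodesic from $v$ onwards satisfies
$T'(0,z)\ge T(0,z)>X$. Thus
\[
 H\subseteq\{X+W_f+T_{U^c}(v,x)\le t\}.
\]
Fix a finite set $V\ni u$. The event $\{U=V\}$ says that, with $f$ removed, every
vertex of $V$ is reached within $V$ by time $T'_V(0,u)$, and no path from $0$ has
left $V$ by that time. On this event $X=T'_V(0,u)$. So the event, and the value of
$X$ on it, depend only on the edges other than $f$ that meet $V$. These edges,
$W_f$ and $T_{V^c}(v,x)$ are mutually independent, and $T_{V^c}(v,x)\ge T(v,x)$.
Summing over $V$ gives $\pr(H)\le\pr(X+W_f+Y\le t)$, where $Y$ is a copy of
$T(v,x)$ independent of all the edges. As $W_f$ is independent of $(X,Y)$ and has
density at most $r(\norm{f})$,
\[
 \pr(H)\le r(\norm{f})\E(t-X-Y)^+
 =r(\norm{f})\int_0^t\pr(X\le s)\pr(Y\le t-s)\,ds .
\]
Since $X\ge T(0,u)$, this proves~\eqref{eq:bk}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
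\section{Stretched Exponential and Exponential Growth Regimes}\label{sec:seg}

\subsection{Proof of Theorem~\ref{thm:seg}}
Let $\Delta<\Delta'<\Delta''$. By Proposition~\ref{prop:up}(c) and~\eqref{eq:inv},
$T(0,x)\le(\log\norm{x})^{\Delta''}$ w.h.p. Taking
$\norm{x}=\lceil\exp(t^{1/\Delta''})\rceil$ in~\eqref{eq:inv} also gives
$\log R_t\ge t^{1/\Delta''}$ w.h.p.

Conversely, let $\eta>1/\Delta$ and choose $\beta\in(d,\alpha)$ with
$\log_2(2d/\beta)<\eta$. Proposition~\ref{prop:vol} gives $\log R_t<t^\eta$ w.h.p.,
and then $T(0,x)>(\log\norm{x})^{1/\eta}$ w.h.p.\ by~\eqref{eq:inv}. Let
$\Delta''\downarrow\Delta$ and $\eta\downarrow1/\Delta$.\qed

\subsection{Proof of Theorem~\ref{thm:crit}}
Let $C_1$ be the constant in Proposition~\ref{prop:up}(b). By~\eqref{eq:inv},
$\log T(0,x)\le2C_1\sqrt{\log\norm{x}}$ w.h.p. Taking
$\norm{x}=\lceil\exp((\log t)^2/(4C_1^2))\rceil$ gives
$\log R_t\ge(\log t)^2/(4C_1^2)$ w.h.p. Proposition~\ref{prop:vol} with $\beta=2d$
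gives $\log R_t<C'(\log t)^2$ w.h.p., and hence
$\log T(0,x)>\sqrt{\log\norm{x}/C'}$ w.h.p. The theorem follows with $C=2C_1$ and
$c=(2C')^{-1/2}$.\qed

\subsection{Proof of Theorem~\ref{thm:expg}}
With $C$ as in Proposition~\ref{prop:up}(d), Markov's inequality gives
$\pr(T(0,x)>(2C+2)\log\norm{x})\le1/\norm{x}$. Jensen's inequality gives
$\E T(0,x)\le2C\log\norm{x}$, so $\pr(x\in\cB_t)\ge1/2$ whenever
$2\le\norm{x}\le e^{t/(4C)}$. Hence $g(t)\ge e^{at}$ for some $a>0$ and all large $t$.
Since $g(t)\ge2-e^{-t}$ for all $t$, decreasing $a$ extends this to all $t\ge0$.

For the lower bound on $T(0,x)$, recall from Section~\ref{sub:d} that
$r(s)\le Cs^{-d}$. A $k$-edge path from $0$ to $x$ has a step of length at least
$\norm{x}/k$, and this step is determined by its position and the other $k-1$ steps.
By Lemma~\ref{lem:path},
\[
 \pr(T(0,x)\le t)\le\sum_{k\ge1}\frac{t^k}{k!}\,k\lambda^{k-1}\,
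 C\Bigl(\frac{k}{\norm{x}}\Bigr)^d\le C\norm{x}^{-d}e^{2\lambda t}.
\]
This tends to zero for $t=(\log\norm{x})/(4\lambda)$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Superlinear Growth Regime}\label{sec:slg}

The next proposition gives the lower bounds on passage times in both remaining
regimes.

\begin{prop}\label{prop:fast}
Suppose that $\lambda<\infty$, and put
\[
 a_k:=2^{k(d+1)}\lambda(2^k),\qquad S_n:=\sum_{k\ge0:\,2^k\le n}a_k^{1/(d+1)} .
\]
There is a constant $C_d$ depending only on $d$ such that, for all integers $n\ge1$
and all $t>0$,
\[
 \pr(R_t\ge n)\le C_d\,S_n^{d+1}\,\frac tn .
\]
\end{prop}

\begin{proof}
Let $\ell(e):=\min(\norm{e},n)$, and call $e$ \emph{fast} if $W_e\le2t\ell(e)/n$.
Say that $e$ has \emph{scale} $k$ if $2^k\le\ell(e)<2^{k+1}$. For the scales $k$
with $2^k\le n$, fix numbers $c_k>0$ with $\sum_kc_k\le1$, and put
$N_k:=\lceil c_kn2^{-k-2}\rceil$. Note that $1\le N_k\le n$.

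Suppose that $R_t\ge n$. Take a path from $0$ to a point of norm at least $n$ with
passage time at most $t$, and stop it as soon as the sum of its edge lengths reaches
$n$. Along the stopped path $\sum\ell(e)\ge n$, and the edges that are not fast
contribute at most $\frac n{2t}\sum W_e\le n/2$ to this sum. So for some $k$ the
fast edges of scale $k$ contribute at least $c_kn/2$, and there are at least $N_k$ of
them. Their initial vertices lie on the part of the path before its last edge,
which has length less than $n$. Thus the following event $H_k$ occurs: with
$N=N_k$ and $z_0=0$, there are distinct edges $\{z_1,y_1\},\dots,\{z_N,y_N\}$ such that
\[
 \sum_{i=1}^N\norm{z_i-z_{i-1}}\le n,\qquad \norm{y_i-z_i}\ge2^k,\qquad
 W_{\{z_i,y_i\}}\le2^{k+2}\,\frac tn\quad(1\le i\le N).
\]

We estimate $\pr(H_k)$ by a union bound. With $u=N/n\le1$, the number of choices
for $(z_1,\dots,z_N)$ is at most
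\[
 e^{un}\Bigl(\sum_{m\in\dZ}e^{-u|m|}\Bigr)^{dN}
 \le e^N\Bigl(\frac3u\Bigr)^{dN}
 \le\Bigl(e\,\Bigl(\frac{3\cdot2^{k+2}}{c_k}\Bigr)^{d}\Bigr)^{N}.
\]
Distinct edges are independent, and $\pr(W_e\le w)\le r(\norm{e})w$. So, given the
$z_i$, the sum of the probabilities over all choices of the $y_i$ is at most
$(\lambda(2^k)2^{k+2}t/n)^N$. With $C_d:=3^d4^{d+1}e$, we conclude that
\begin{equation}\label{eq:Hk}
 \pr(H_k)\le q_k^{N_k},\qquad q_k:=C_d\,c_k^{-d}a_k\,\frac tn .
\end{equation}
In particular $\pr(H_k)\le q_k$, this being trivial when $q_k>1$. Now choose
$c_k=a_k^{1/(d+1)}/S_n$. Then $q_k=c_k\,C_dS_n^{d+1}t/n$, and summing over $k$
finishes the proof.
\end{proof}

To apply this, let $\alpha>d$. Since $r(2^{i+1})/r(2^i)\to2^{-\alpha}$, comparison with
a geometric series gives $\lambda(2^k)\le C\sum_{i\ge k}2^{id}r(2^i)\le C2^{kd}r(2^k)$.
Therefore
\begin{equation}\label{eq:ak}
 a_k\le Cb_k,\qquad\text{where } b_k:=2^{k(2d+1)}r(2^k)
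 \text{ satisfies } b_{k+1}/b_k\to2^{2d+1-\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:slg}]
The limit in~\eqref{eq:ak} exceeds $1$, so $\sum_{2^k\le n}b_k^{1/(d+1)}$ is at most
a constant times its last term. With~\eqref{eq:rv}, this gives
$S_n^{d+1}\le Cn^{2d+1}r(n)=Cn/F(n)$. By Propositions~\ref{prop:fast}
and~\ref{prop:up}(a) and by~\eqref{eq:inv}, for $n=\norm{x}\ge2$,
\[
 \pr(T(0,x)\le t)\le\pr(R_t\ge n)\le\frac{Ct}{F(n)},\qquad
 \pr(R_t<n)\le\pr(T(0,x)>t)\le\frac{CF(n)}{t}.
\]
Taking $t=\eps^{\pm1}F(n)$ proves~\eqref{eq:tight}. Since $F(n)=n^{\Gamma+o(1)}$, the
limit for $T(0,x)$ follows. Taking $n=\lceil t^{1/\Gamma\pm\eps}\rceil$ gives the
limit for $D_t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear Growth Regime}\label{sec:lg}

We use Kingman's theorem~\cite{K68} in the following form. Let $\varphi$ be an
ergodic measure-preserving map of a probability space, and let $X_n\ge0$ be
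integrable with $X_{m+n}\le X_m+X_n\circ\varphi^m$. Then $\E X_n/n$ converges, and
$X_n/n$ converges a.s.\ to the same limit.

\begin{proof}[Proof of Theorem~\ref{thm:lg}]
Now the limit in~\eqref{eq:ak} is less than $1$, so $S_n$ is bounded. By
Proposition~\ref{prop:fast} and~\eqref{eq:inv},
\begin{equation}\label{eq:lin}
 \pr(T(0,x)\le t)\le Ct/\norm{x}\qquad(x\ne0).
\end{equation}
Taking $t=\norm{x}/(2C)$ and recalling~\eqref{eq:nn}, we get
$c\norm{x}\le\E T(0,x)\le\norm{x}$.

The rest is the classical argument. Translation by $x\ne0$ preserves the law of the
independent family $(W_e)$. It is mixing, because it moves any finite set of edges
eventually off any other. Kingman's theorem thus gives
\[
 T(0,nx)/n\to\nu(x):=\lim_n\E T(0,nx)/n\quad\text{a.s.}
\]
On $\dZ^d$ the function $\nu$ is subadditive, satisfies $\nu(kx)=|k|\nu(x)$ for
$k\in\dZ$, and obeys $c\norm{x}\le\nu(x)\le\norm{x}$. It therefore extends to a norm on
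$\dR^d$, by homogeneity and continuity.

Fix an integer $M\ge1$ and put $\delta:=d/M$. If $\norm{y-x}\le\delta\norm{x}$,
then~\eqref{eq:nn} gives $\pr(T(x,y)>2\delta\norm{x})\le(2/e)^{\delta\norm{x}}$.
This is summable over all such pairs $(x,y)$, so a.s.\ only finitely many of them
have $T(x,y)>2\delta\norm{x}$. Given $x$ with $\norm{x}\ge M$, let
$n:=\lfloor\norm{x}/M\rfloor$, and let $z$ be $x/n$ with its coordinates rounded down.
Then $\norm{x-nz}\le\delta\norm{x}$ and $\norm{z}\le2M+d$. Hence, a.s.\ for all large
$\norm{x}$,
\[
 |T(0,x)-\nu(x)|\le T(x,nz)+\nu(x-nz)+|T(0,nz)-n\nu(z)|
 \le3\delta\norm{x}+o(\norm{x}),
\]
because $z$ ranges over a finite set. Letting $M\to\infty$ shows that
$T(0,x)/\nu(x)\to1$ a.s.\ as $\norm{x}\to\infty$. This gives both inclusions for all
$x$ outside a finite set. The points of that set belong to all three sets in the
statement once $t$ is large.
\end{proof}

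\begin{rem}\label{rem:crit}
A different choice of the $c_k$ sharpens Proposition~\ref{prop:fast} near
$\alpha=2d+1$. Let $\tilde S_n:=\sum_{2^k\le n}a_k^{1/d}$ and
\[
 c_k:=\frac{a_k^{1/d}}{2\tilde S_n}+\frac18\Bigl(\frac{2^k}n\Bigr)^{1/2},
 \qquad\text{so that}\quad\sum_kc_k\le1 .
\]
In~\eqref{eq:Hk} we then have $q_k\le q:=2^dC_d\tilde S_n^dt/n$ and
$N_k\ge(n/2^k)^{1/2}/32$. If $q\le1/2$, it follows that
$\pr(R_t\ge n)\le2q\sum_k2^{-N_k}\le Cq$, and for $q>1/2$ this bound is trivial. Thus
\[
 \pr(R_t\ge n)\le C\tilde S_n^d\,t/n .
\]
For $r(s)=s^{-2d-1}$ and $\norm{x}\ge2$, this gives
$T(0,x)\ge\eps\norm{x}/(\log\norm{x})^d$ with probability at least $1-C\eps$.

Next suppose that
\[
 \int_1^\infty\Bigl(\int_u^\infty s^dr(s)\,ds\Bigr)^{1/d}du<\infty ,
\]
the condition that Chatterjee and Dey~\cite{CD16} conjectured, on the basis
of~\cite{GM08}, to be sufficient for linear growth. Then $\lambda<\infty$. For $k\ge2$
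and $u\in[2^{k-2},2^{k-1}]$ we have $2^k\lambda(2^k)\le C\int_u^\infty s^dr(s)\,ds$. So
$a_k^{1/d}=2^k(2^k\lambda(2^k))^{1/d}$ is at most a constant times the part of the outer
integral over that interval. Hence $\tilde S_n$ is bounded and~\eqref{eq:lin} holds.
The proof of Theorem~\ref{thm:lg} used $\alpha>2d+1$ only to obtain~\eqref{eq:lin},
so its conclusion holds under this condition too.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Be04}
Berger, N. A lower bound for the chemical distance in sparse long-range percolation
models. arXiv:math/0409021 (2004).

\bibitem{B04}
Biskup, M. On the scaling of the chemical distance in long-range percolation models.
\emph{Ann. Probab.} \textbf{32} (2004), 2938--2977.

\bibitem{B11}
Biskup, M. Graph diameter in long-range percolation.
\emph{Random Structures Algorithms} \textbf{39} (2011), 210--227.

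\bibitem{BL19}
Biskup, M.; Lin, J. Sharp asymptotic for the chemical distance in long-range
percolation. \emph{Random Structures Algorithms} \textbf{55} (2019), 560--583.

\bibitem{dBE52}
de Bruijn, N.~G.; Erd\H{o}s, P. Some linear and some quadratic recursion formulas. II.
\emph{Indag. Math.} \textbf{14} (1952), 152--163.

\bibitem{CD16}
Chatterjee, S.; Dey, P.~S. Multiple phase transitions in long-range first-passage
percolation on square lattices. \emph{Comm. Pure Appl. Math.} \textbf{69} (2016),
203--256. arXiv:1309.5757.

\bibitem{CD26}
Chatterjee, S.; Dey, P.~S. Scaling limit and universality for one-dimensional
long-range first-passage metric in the linear-growth regime. arXiv:2610.37180 (2026).

\bibitem{CDK26}
Chatterjee, S.; Dey, P.~S.; Kim, D. Inhomogeneous long-range first-passage percolation
in a random vertex environment. arXiv:2609.20422 (2026).

\bibitem{CD81}
Cox, J.~T.; Durrett, R. Some limit theorems for percolation processes with necessary
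and sufficient conditions. \emph{Ann. Probab.} \textbf{9} (1981), 583--603.

\bibitem{CGGK93}
Cox, J.~T.; Gandolfi, A.; Griffin, P.~S.; Kesten, H. Greedy lattice animals I: upper
bounds. \emph{Ann. Appl. Probab.} \textbf{3} (1993), 1151--1169.

\bibitem{GM08}
Gou\'er\'e, J.-B.; Marchand, R. Continuous first-passage percolation and continuous
greedy paths model: linear growth. \emph{Ann. Appl. Probab.} \textbf{18} (2008),
2300--2319.

\bibitem{HW65}
Hammersley, J.~M.; Welsh, D.~J.~A. First-passage percolation, subadditive processes,
stochastic networks, and generalized renewal theory. \emph{Bernoulli--Bayes--Laplace
Anniversary Volume}, Springer, 1965, 61--110.

\bibitem{HL23}
van der Hofstad, R.; Lodewijks, B. Long-range first-passage percolation on the torus.
arXiv:2311.16088 (2023).

\bibitem{J99}
Janson, S. One, two and three times $\log n/n$ for paths in a complete graph with
random weights. \emph{Combin. Probab. Comput.} \textbf{8} (1999), 347--361.

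\bibitem{K68}
Kingman, J.~F.~C. The ergodic theory of subadditive stochastic processes.
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{30} (1968), 499--510.

\bibitem{KLLS23}
Komj\'athy, J.; Lapinskas, J.; Lengler, J.; Schaller, U. Polynomial growth in
degree-dependent first passage percolation on spatial random graphs.
arXiv:2309.11880 (2023).

\bibitem{LLPS24}
Lakis, K.; Lengler, J.; Petrova, K.; Schiller, L. Improved bounds for polylogarithmic
graph distances in scale-free percolation and related models. arXiv:2405.07217 (2024).

\bibitem{Lu24}
L\"uchtrath, L. All spatial random graphs with weak long-range effects have chemical
distance comparable to Euclidean distance. arXiv:2412.12796 (2024).

\bibitem{Ma02}
Martin, J.~B. Linear growth for greedy lattice animals.
\emph{Stochastic Process. Appl.} \textbf{98} (2002), 43--66.

\bibitem{M72}
Mollison, D. The rate of spatial propagation of simple epidemics. \emph{Proc. Sixth
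Berkeley Symp. Math. Statist. Probab.}, vol.~3, 1972, 579--614.

\bibitem{T10}
Trapman, P. The growth of the infinite long-range percolation cluster.
\emph{Ann. Probab.} \textbf{38} (2010), 1583--1608.

\end{thebibliography}

\end{document}
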